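# Temporal Conjunctive Query Answering with Rigid Roles and Temporal Operators under Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temporal ontology-based query answering calls for two features that are hard to combine: rigid roles, which do not change over time, and temporal operators that follow an individual from one time point to another. Together they make reasoning undecidable even in $\mathcal{EL}$. Temporal conjunctive queries (TCQs) keep the first feature by giving up the second.

We show that the two can be combined in expressive logics. Our ontologies extend $\mathcal{ALCHI}$ and frontier-guarded disjunctive rules by rigid predicates and by positive occurrences of "always", "eventually always", and "infinitely often". Our queries extend TCQs by guarded occurrences of "eventually" and "once" under quantifiers. Entailment is decidable. It is coNP-complete in data complexity, as for atemporal $\mathcal{ALC}$, and complete for hyper-Ackermannian time in combined complexity. It becomes undecidable if the guards are dropped or if any other standard temporal operator is admitted under the quantifiers of a query.

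## 1 Introduction

An ontology lets users query data in the vocabulary of their domain, and supplies facts that the data leaves implicit. When the data is a history, such as a patient record, much of this knowledge concerns time. A medical ontology might contain the concept inclusions (CIs)

$$\exists\mathsf{HasFinding}.\mathsf{Chickenpox}\sqsubseteq\Box_F\mathsf{Immune},\qquad \mathsf{Inpatient}\sqsubseteq\Diamond_F\Box_F\mathsf{Discharged},$$
$$\mathsf{Newborn}\sqcap\exists\mathsf{HasMother}.\Diamond_P\mathsf{Infected}\sqsubseteq\mathsf{AtRisk},$$

where the subscripts stand for future and past. The role $\mathsf{HasMother}$ should be *rigid*, i.e., have the same interpretation at all time points. A physician may then ask for the patients $x$ who received a batch of vaccine that was afterwards recalled:

$$\Diamond_P\,\exists y.\big(\mathsf{Recalled}(y)\land\Diamond_P\mathsf{VaccinatedWith}(x,y)\big).$$

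*Temporal conjunctive queries* (TCQs) [6] apply the operators of linear temporal logic (LTL) to whole conjunctive queries (CQs), and are answered over atemporal ontologies. Borgwardt and Thost [10] determined their complexity for the extended *DL-Lite* family. They also proved a coNP bound in data complexity for $\mathcal{ALCHI}$ with rigid roles. Their setting covers neither the CIs above nor the query, since these track a quantified individual through time. In this article, we ask how far this restriction can be lifted.

### 1.1 Related Work

Temporal $\mathcal{ALC}$ is undecidable once it has temporal concepts, global CIs, and one rigid role [13, 18]. Undecidability extends to $\mathcal{EL}$ [2], even if "next" and "previous" are the only temporal operators [11]. The decidable *monodic* fragments of first-order temporal logic [17] apply temporal operators only to formulas with at most one free variable, and thus cannot declare a role rigid.

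The main ways of retaining rigid roles and global CIs are the following.

- Temporal operators are applied only to whole axioms or queries [6, 7, 8, 10].
- The order of time is ignored, so that concepts can only say "always" and "at some time" [5].
- The description logic (DL) is weakened to *DL-Lite* [3, 4] or to fragments of temporal $\mathcal{EL}$ [11, 15].

Closest to our work, besides [10], are the logics that allow diamonds only on the left-hand side of CIs. They were introduced for *DL-Lite* in [4] and for $\mathcal{EL}$ in [15], where atomic queries are shown to be tractable. Both are Horn logics. To our knowledge, no decidability result has so far combined $\mathcal{ALC}$, global CIs, rigid roles, and future or past operators on concepts over constant domains.

We build on several known techniques. Types that consist of small CQs are standard for guarded logics [9]. Fixpoint computations that terminate by Higman's lemma come from the verification of lossy channel systems [1]. Well-quasi-orders and encodings of lossy channels were applied to products of modal logics with expanding domains in [14]. We also use the simulation of CIs by negated CQs from [10].

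### 1.2 Contributions

We introduce an ontology language $\mathrm{FG}^\Box$ and a query language of *guarded $\Diamond$-TCQs*, which contain the examples above.

**Main Theorem.** *Entailment of guarded $\Diamond$-TCQs w.r.t. $\mathrm{FG}^\Box$ knowledge bases, with rigid predicates of any arity, is decidable. It is HAck-complete in combined complexity and coNP-complete in data complexity.*

Here, $\mathrm{HAck}=\mathbf F_{\omega^\omega}$ is hyper-Ackermannian time [19]. Table 1 summarizes the results.

**Table 1.** Entailment with rigid roles.

| Ontology | Queries | Combined | Data |
|---|---|---|---|
| $\mathcal{ALCHI}$ | TCQs | 2-ExpTime [7] | coNP [10] |
| $\textit{DL-Lite}^{\mathcal H}_{krom}$ up to $\mathrm{FG}^\Box$ | guarded $\Diamond$-TCQs | **HAck** (Thms. 4.4, 4.5) | **coNP** (Thm. 5.1) |
| $\mathcal{ELI}$ with diamonds on the left | CQs | **HAck** (Thms. 4.4, 4.5) | **in coNP** (Thm. 5.1) |
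| empty | unguarded $\Diamond$-TCQs | **undecidable** (Thm. 6.1) | |
| $\textit{DL-Lite}_{bool}$ | one more operator under quantifiers | **undecidable** (Thm. 6.3) | |

The key observation is that the history of an individual remains realizable when time points are deleted from it. This makes the set of realizable histories an effectively computable $\omega$-regular language. The query itself need not tolerate such deletions, so full LTL remains available outside of quantifiers. We also prove a converse: a stutter-invariant regular safety constraint on individuals can be added without losing decidability exactly if it tolerates deletions after time 0 (Theorem 6.4).

Section 2 defines the languages and a normal form. Section 3 characterizes satisfiability. Sections 4 and 5 determine the combined and the data complexity, and Section 6 treats extensions.

## 2 Preliminaries

We use predicates of arbitrary arity, including 0, and individual names, which denote themselves. There is no equality. The unary predicate $\top$ always denotes the whole domain. A *structure* is a sequence $(\mathcal I_t)_{t\ge0}$ of interpretations over one domain.

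The operators $\bigcirc_F,\bigcirc_P,\mathcal U,\mathcal S,\Diamond_F,\Diamond_P,\Box_F,\Box_P$ have their usual meaning, and the last six include the present. The *strict* diamonds are $\Diamond_F^s:=\bigcirc_F\Diamond_F$ and $\Diamond^s_P:=\bigcirc_P\Diamond_P$, with duals $\Box^s_F$ and $\Box^s_P$. In a DL signature, a nullary predicate $p$ can be read as an assertion $A_p(a)$.

### 2.1 Ontologies

**Definition 2.1 (Syntax of $\mathrm{FG}^\Box$).** Formulas are given by

$$\varphi::=\bot\mid\alpha\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\exists y.\varphi\mid\forall\bar y.(\beta\to\varphi)\mid O\varphi.$$

Here, $\alpha$ is an atom and $O\in\{\Box^s_F,\ \Box^s_P,\ \Diamond_F\Box_F,\ \Box_F\Diamond_F\}$. The tuple $\bar y$ may be empty, and $\beta$ is a conjunction of atoms, one of which contains all free variables of $\varphi$. An *ontology* is a finite set of sentences.

Negated atoms are written $\alpha\to\bot$, and non-strict boxes are definable from strict ones. A predicate $P$ is made rigid by $\forall\bar x.(P(\bar x)\to\Box^s_FP(\bar x)\land\Box^s_PP(\bar x))$. In particular, $\mathrm{FG}^\Box$ is not monodic.

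The language contains the equality-free guarded fragment and frontier-guarded disjunctive rules. Via the standard translation, it contains role inclusions and every temporal $\mathcal{ALCI}$ inclusion $C\sqsubseteq D$ for which the negation normal form of $\lnot C\sqcup D$ uses only the four operators $O$. So diamonds may occur on the left and boxes on the right.

An *ABox* is a finite set of possibly negated ground atoms. A *temporal knowledge base* (TKB) $\langle\mathcal O,(\mathcal A_t)_{0\le t\le n}\rangle$ consists of an ontology and a sequence of ABoxes. Its *models* are the structures that satisfy $\mathcal O$ at all time points and $\mathcal A_t$ at $t$, for $t\le n$. We assume that all predicates in the ABoxes occur in the ontology or the query.

### 2.2 Temporal Conjunctive Queries

**Definition 2.2 ($\Diamond$-TCQs).** A *$\Diamond$-CQ* is a sentence built from atoms using $\land$, $\exists$, and the diamonds $\Diamond_F,\Diamond_P,\Diamond^s_F,\Diamond^s_P$, in which no variable is quantified twice. It is *guarded* if, for each subformula $\Diamond\psi$, the free variables of $\psi$ occur together in some atom of the $\Diamond$-CQ. A *(guarded) $\Diamond$-TCQ* is an LTL formula, with negation and past operators, that has (guarded) $\Diamond$-CQs in place of propositions.

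The condition always holds if $\psi$ has at most one free variable. Answer variables are instantiated by individual names and hence need no guard.

A $\Diamond$-TCQ $\Phi$ is *satisfiable* w.r.t. a TKB if it holds at $n$ in some model, and *entailed* if it holds at $n$ in all models. Since $\Phi$ is entailed iff $\lnot\Phi$ is unsatisfiable, we mostly work with satisfiability. For *data complexity*, the ontology and the query are fixed.

### 2.3 Reasoning with $\Diamond$-TCQs

The method of [6, 10] separates an LTL problem from a DL problem in which the order of the time points plays no role. In our setting the order matters, and we rely on a weaker invariance. For an $\omega$-word $w$ over a finite alphabet, let $\inf(w)$ be the set of letters that occur infinitely often in $w$.

**Definition 2.3 (Thinning).** A word $v$ is a *thinning* of $w$, written $v\preceq w$, if $v=w\circ f$ for a strictly increasing $f\colon\mathbb N\to\mathbb N$ and $\inf(v)=\inf(w)$. A language is *hereditary* if it is closed under thinnings.

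Note that letter-to-letter maps preserve $\preceq$. Given atoms $\alpha_1,\dots,\alpha_r$ and an assignment of their variables, their *trace* in a structure is the word over $2^{[1,r]}$ that lists which of them hold at each time point.

**Definition 2.4 (Specification).** A *specification* consists of an LTL formula $\Psi$ over nullary predicates and finitely many of the following.

- *Rules* $\beta\to\bigvee_i\exists\bar y_i.\eta_i$, where $\beta$ and the $\eta_i$ are conjunctions of atoms. The *frontier*, i.e., the set of variables shared by the two sides, is empty or contained in one atom of $\beta$.
- *History axioms* $(\alpha_1,\dots,\alpha_r;L)$, where the atoms $\alpha_j$ all have the same set of variables, and $L$ is a hereditary $\omega$-regular language that contains $\emptyset^\omega$.
- *Demands* $p\to\exists\bar y.\theta$, where $p$ is nullary and $\theta$ is an LTL formula over atoms with variables in $\bar y$.

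A *model* of the specification and $(\mathcal A_t)_{t\le n}$ satisfies the rules and demands at all time points, each $\mathcal A_t$ at $t$, and $\Psi$ at $n$. Moreover, for every history axiom and every assignment, the trace belongs to $L$.

**Lemma 2.5.** *From an ontology $\mathcal O$ and a guarded $\Diamond$-TCQ $\Phi$, one can compute in polynomial time a specification such that, for all ABox sequences $\mathfrak A$, the query $\Phi$ is satisfiable w.r.t. $\langle\mathcal O,\mathfrak A\rangle$ iff the specification and $\mathfrak A$ have a model.*

The proof introduces names for subformulas and is given in Appendix A.

## 3 Characterizing Satisfiability

We fix a specification and ABoxes $\mathcal A_0,\dots,\mathcal A_n$. Let $C$ be the set of individual names in the specification, w.l.o.g. non-empty, and let $V$ contain the remaining names in the ABoxes. Let $k$ bound the arities and the number of variables in each rule, history axiom, and demand.

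### 3.1 Types and Snapshots

Let $U$ be a finite set disjoint from $C$. A *small CQ over $U$* is a set of atoms with terms in $U\cup C\cup\{x_1,\dots,x_k\}$, read as an existentially closed conjunction. The *type* of $U$ in an interpretation whose domain contains $U\cup C$ is the set of small CQs over $U$ that it satisfies. A *type over $U$* is any set that arises in this way.

A *snapshot* is a family $\sigma=(\sigma_U)$, indexed by the sets $U\subseteq V$ with $|U|\le k$, such that one interpretation gives every $U$ the type $\sigma_U$.

To test whether a family is a snapshot, take one instance of each of its CQs, with fresh elements for the variables. The resulting interpretation satisfies all these CQs. It also maps homomorphically, fixing $V\cup C$, into every interpretation that realizes the family. So it realizes the family if any interpretation does. For a fixed specification, this test takes polynomial time. Types are recognized in the same way.

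### 3.2 Viable Histories

A *history over $U$*, where $|U|\le k$, is an $\omega$-word $h$ of types over $U$. It determines the trace of any ground atoms over $U\cup C$. It is *admissible* if it satisfies all history axioms under all assignments into $U\cup C$.

A *trigger* of $h$ at time $t$ consists of a rule $\beta\to\bigvee_i\exists\bar y_i.\eta_i$ and a map $\pi$ from its frontier to $U\cup C$ such that $\beta\pi\in h(t)$. A history $h'$ over $U'$ *serves* this trigger if

- at every time point, $h$ and $h'$ contain the same small CQs over $U\cap U'$; and
- for some $i$, the map $\pi$ extends to a map $\pi'$ from the frontier and $\bar y_i$ into $U'\cup C$ with $\eta_i\pi'\in h'(t)$.

**Definition 3.1 (Viable History).** Let $\mathbf H$ be the largest collection of admissible histories in which every trigger of every member is served by a member. Its elements are called *viable*.

This collection exists because the condition is preserved under unions. It is invariant under renaming the elements outside of $C$.

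**Lemma 3.2.** *The specification and $(\mathcal A_t)_{t\le n}$ have a model iff there are snapshots $\sigma_0,\sigma_1,\dots$ such that the following hold, where $g:=(\sigma_{t,\emptyset})_{t\ge0}$.*

- **(C1)** *For all $U\subseteq V$ with $|U|\le k$, the history $h_U:=(\sigma_{t,U})_{t\ge0}$ is viable.*
- **(C2)** *For $t\le n$, the positive atoms of $\mathcal A_t$ occur in $\sigma_t$, and its negated atoms do not.*
- **(C3)** *The word $g$ satisfies $\Psi$ at $n$. Moreover, for each demand $p\to\exists\bar y.\theta$ and each $t$ with $p\in g(t)$, there is a viable history over some $U$ that agrees with $g$ on the small CQs over $\emptyset$ and satisfies $\theta$ at $t$ under some assignment into $U\cup C$.*

The histories that occur in a model are viable. Conversely, viable histories can be glued together along a tree. Types record partial matches of rule bodies, so the gluing creates no unexpected matches. The full proof is in Appendix B.

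## 4 Combined Complexity

There are uncountably many histories, so it is not obvious that $\mathbf H$ has a finite description. We show that it is recognized by a Büchi automaton that we can compute.

### 4.1 Computing the Viable Histories

Up to renaming, it suffices to consider subsets $U$ of a fixed set of $2k$ elements, since this leaves room for the history that serves a trigger. We tag each type with its set $U$, and so obtain one finite alphabet $\Sigma$ of elementary size.

Let $\mathbf H_0$ be the set of admissible histories. Let $\mathbf H_{i+1}$ contain those $h\in\mathbf H_i$ all of whose triggers are served by members of $\mathbf H_i$. Then $\mathbf H\subseteq\mathbf H_i$ for all $i$, and $\mathbf H_m=\mathbf H_{m+1}$ implies $\mathbf H=\mathbf H_m$.

**Lemma 4.1.** *Let $\rho$ be a letter-to-letter map between finite alphabets, let $v=\rho(w)\circ f$ be a thinning of $\rho(w)$, and let $t\ge0$. Then there is a thinning $w\circ f'$ of $w$ with $\rho(w\circ f')=v$ and $f'(t)=f(t)$.*

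*Proof.* We have $\inf(v)=\rho(\inf(w))$. Choose $T>t$ such that $v(j)\in\inf(v)$ for all $j\ge T$, and let $f'$ agree with $f$ below $T$.

For $j\ge T$, select a letter $b\in\inf(w)$ with $\rho(b)=v(j)$, and let $f'(j)$ be a position of $b$ in $w$ after $f'(j-1)$. For each letter of $\inf(v)$, we select its preimages in cyclic order. Then every letter of $\inf(w)$ is selected infinitely often. ∎

**Lemma 4.2.** *Every $\mathbf H_i$ is hereditary.*

*Proof.* This holds for $\mathbf H_0$, because traces are letter-to-letter images of histories and the languages in history axioms are hereditary.

Let $h\in\mathbf H_{i+1}$ and $h\circ f\preceq h$. By induction, $h\circ f\in\mathbf H_i$. A trigger of $h\circ f$ at $t$ is a trigger of $h$ at $f(t)$, and is thus served by some $h'\in\mathbf H_i$.

Apply Lemma 4.1 to the word of pairs $(h,h')$ and the first projection. This yields $f'$ with $h\circ f'=h\circ f$, $f'(t)=f(t)$, and $h'\circ f'\preceq h'$. The history $h'\circ f'$ serves the trigger, and belongs to $\mathbf H_i$ by induction. ∎

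A sequence of finite words is *bad* if no word is a scattered subword of a later one. Over a finite alphabet, all bad sequences are finite [16]. We need the quantitative version from [20, Sect. 5], in the form given by [19, Sect. 4]:

> For each elementary function $e$, there is a multiply-recursive function $r$ such that every bad sequence $u_0,u_1,\dots$ over at most $N$ letters with $|u_i|<e^i(N)$ has length at most $F_{\omega^\omega}(r(N))$.

HAck consists of the problems decidable within time bounds of this form. Such bounds are closed under composition with primitive recursive functions [19, Sect. 4].

**Lemma 4.3.** *A Büchi automaton for $\mathbf H$ can be computed in hyper-Ackermannian time.*

*Proof.* The language $\mathbf H_0$ has an automaton of elementary size. Given an automaton for $\mathbf H_i$, consider the histories with one marked position and a trigger at that position. Those for which the trigger is served in $\mathbf H_i$ are recognized by guessing $h'$ letter by letter. Boolean operations and projection then give automata for $\mathbf H_{i+1}$ and $\mathbf H_i\setminus\mathbf H_{i+1}$. We stop as soon as the latter language is empty.

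Each round causes an elementary blow-up. Hence there are a fixed elementary function $e$ and a number $N\ge|\Sigma|+2^{|\Sigma|}$, elementary in the input, such that the automata of round $i$ have fewer than $e^i(N)-1$ states.

For each round $i$ before the last, choose an ultimately periodic word $h_i\in\mathbf H_i\setminus\mathbf H_{i+1}$. We can write it as $u_iv_i^\omega$, where $|u_i|$ is at most the number of states. Let $c_i$ be the finite word $u_i$ followed by the set $\inf(h_i)$, viewed as one new letter.

Suppose that $i<j$ and $c_i$ is a subword of $c_j$. Then $\inf(h_i)=\inf(h_j)$ and $u_i$ is a subword of $u_j$. Since $v_i$ and $v_j$ contain the same letters, $v_i^\omega$ is a subsequence of $v_j^\omega$. Thus $h_i\preceq h_j$. But $h_j\in\mathbf H_{i+1}$, so Lemma 4.2 gives $h_i\in\mathbf H_{i+1}$, a contradiction.

Therefore, $c_0,c_1,\dots$ is bad and satisfies $|c_i|<e^i(N)$. This bounds the number of rounds. The running time is primitive recursive in that number and $N$. ∎

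**Theorem 4.4.** *Entailment of guarded $\Diamond$-TCQs w.r.t. $\mathrm{FG}^\Box$ TKBs is in HAck.*

*Proof.* Given an automaton for $\mathbf H$, Conditions (C1)–(C3) define an $\omega$-regular set of snapshot sequences. Here, demands are treated like the triggers in Lemma 4.3. An automaton for this set can be built and tested for emptiness in time elementary in the sizes of the input and the given automaton. The claim follows from Lemmas 2.5, 3.2, and 4.3. ∎

### 4.2 Lower Bound

A *lossy channel system* is a finite automaton whose transitions write ($!m$) or read ($?m$) messages on one FIFO channel. Messages may be lost at any time. Deciding whether a state $q_f$ is reachable from the state $q_0$ with an empty channel is HAck-complete [12, 19].

Losses can be postponed until the next read. We hence assume that $!m$ appends $m$, that $?m$ removes a prefix ending in $m$, and that nothing else is lost.

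**Theorem 4.5.** *The following problems are HAck-hard, with rigid concept names and one rigid role:*

1. *CQ entailment for $\mathcal{ELI}$ CIs with $\Diamond^s_P$ on the left-hand side;*
2. *entailment of guarded $\Diamond$-TCQs for atemporal $\textit{DL-Lite}^{\mathcal H}_{krom}$ ontologies.*

*Proof.* (1) Each element stores one configuration. A rigid concept name $S_q$ gives the state. The names $M_m$ spell the channel content along the time line, and $E$ marks the time of the last write. The role $R$ and the names $W,D$ are also rigid. For all transitions and messages, we take the CIs

$$\begin{aligned}
S_q\sqcap\Diamond^s_PE&\sqsubseteq\exists R.(S_{q'}\sqcap W\sqcap M_m\sqcap E)&&\text{for }(q,!m,q'),\\
S_q\sqcap M_m&\sqsubseteq\exists R.(S_{q'}\sqcap D\sqcap H)&&\text{for }(q,?m,q'),
\end{aligned}$$

$$W\sqcap\exists R^-.M_m\sqsubseteq M_m,\qquad \Diamond^s_PH\sqcap\exists R^-.M_m\sqsubseteq M_m,\qquad D\sqcap\exists R^-.E\sqsubseteq E.$$

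Let $n=0$ and $\mathcal A_0=\{S_{q_0}(a),E(a)\}$. We show that $\exists x.S_{q_f}(x)$ is entailed iff $q_f$ is reachable.

($\Leftarrow$) In a model, say that $d$ *represents* $(q,m_1\dots m_\ell)$ if $d$ satisfies $S_q$ and there are $t_1<\dots<t_\ell\le s$ such that $d$ satisfies $M_{m_j}$ at each $t_j$ and $E$ at $s$. The element $a$ represents the initial configuration.

For a write, apply the first CI to $d$ at time $s+1$. The third CI copies the old messages to the successor. For a read that removes $m_1\dots m_j$, apply the second CI at time $t_j$. The last two CIs copy the later messages and $E$ to the successor. Hence every reachable configuration is represented.

($\Rightarrow$) We build a tree whose nodes carry triples $(q,\mu,s)$, where $\mu$ is a partial map from $[0,s]$ to messages. The root $a$ carries $(q_0,\emptyset,0)$. A node with $(q,\mu,s)$ has the following children:

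- for each $(q,!m,q')$ and each $t>s$, a child with $(q',\mu\cup\{t\mapsto m\},t)$ that satisfies $W$;
- for each $(q,?m,q')$ and each $t$ with $\mu(t)=m$, a child with $(q',\mu|_{>t},s)$ that satisfies $D$, and satisfies $H$ exactly at $t$.

Let $R$ be the child relation. A node satisfies $S_q$ always, $M_m$ exactly at the times in $\mu^{-1}(m)$, and $E$ exactly at $s$. This is a model of the TKB. Reading $\mu$ in temporal order, every node carries a reachable configuration. So $S_{q_f}$ is empty if $q_f$ is unreachable.

(2) Replace each CI $C\sqsubseteq\exists R.(A_1\sqcap\dots\sqcap A_j)$ by $C\sqsubseteq B$, $B\sqsubseteq\exists R_B$, $R_B\sqsubseteq R$, and all $\exists R_B^-\sqsubseteq A_i$, where $B$ and $R_B$ are fresh and not rigid.

Every CI outside of $\textit{DL-Lite}^{\mathcal H}_{krom}$ now has the form $C\sqsubseteq A$. Following [10], replace it by $\top\sqsubseteq A\sqcup\bar A$, and add the disjunct $\Diamond_F\exists x.(C(x)\land\bar A(x))$ to the query. This disjunct is guarded. Every countermodel to the new query satisfies the removed CIs. Conversely, a countermodel from (1) extends to the new names, with $\bar A$ as the complement of $A$. ∎

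## 5 Data Complexity

The automaton for $\mathbf H$ does not depend on the ABoxes. It remains to find a short certificate for the infinite sequence of snapshots.

**Theorem 5.1.** *Entailment of guarded $\Diamond$-TCQs w.r.t. $\mathrm{FG}^\Box$ TKBs is coNP-complete in data complexity. Hardness holds for the empty ontology.*

*Proof.* Fix the specification. There is a fixed Büchi automaton, with state set $Q$, that accepts a word $g$ with marked position $n$ iff (C3) holds. Let $(\sigma_t)$ satisfy (C1)–(C3), and let $(q_t)$ be an accepting run on its word $g$. Put $d_t:=(q_t,\sigma_t,q_{t+1})$.

The triples in $\inf(d)$ are the edges of a strongly connected graph on a subset of $Q$. Choose a set $Z\subseteq\inf(d)$ that contains

- an edge leaving an accepting state; and
- for each $U$ and each $\tau\in\inf(h_U)$, an edge whose snapshot gives $U$ the type $\tau$.

Polynomially many edges suffice. The graph has a closed walk $v$ of length at most $|Z|\cdot|Q|$ that includes all of $Z$. Let $u$ be $d_0\dots d_n$ followed by a walk from $q_{n+1}$ to the first state of $v$. We obtain this walk from the given run by deleting cycles, so it has length at most $|Q|$.

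Then $uv^\omega$ is an accepting run, and it is a subsequence of $d$ that keeps the positions $0,\dots,n$. Its snapshots therefore satisfy (C2) and (C3). By the choice of $Z$, its history over each $U$ is a thinning of $h_U$. By Lemma 4.2, (C1) holds as well.

To decide satisfiability in NP, we guess $u$ and $v$. We test the snapshots as in Section 3.1, and check (C2) and the run. For each of the polynomially many sets $U$, we also test an ultimately periodic word for membership in the fixed language $\mathbf H$. All this takes polynomial time.

For hardness, consider a loop-free graph with vertices $0,\dots,n$. Let $\mathcal A_t$ contain $E(b)$ for each edge $b$ incident with $t$. The fixed query

$$\Box_P(p_1\lor p_2\lor p_3)\land\bigwedge_{c=1}^3\Box_P\lnot\exists x.\big(p_c\land E(x)\land\Diamond^s_P(p_c\land E(x))\big)$$

is satisfiable iff the graph is 3-colorable. ∎

In particular, the ALogTime bound of [10] for Horn fragments of *DL-Lite* does not extend to guarded $\Diamond$-TCQs, unless ALogTime = NP.

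## 6 Entailment Beyond Guarded $\Diamond$-TCQs

We now show that the restrictions on our languages are needed. Throughout this section, the reductions use $n=0$.

### 6.1 Unguarded Diamonds

**Theorem 6.1.** *Entailment of $\Diamond$-TCQs is undecidable, even for the empty ontology and $\Diamond$-CQs with two variables.*

*Proof.* Let $(u_i,v_i)_{i}$ be an instance of Post's correspondence problem. For each letter $\gamma$, take nullary predicates $t_\gamma$ and $b_\gamma$. The *block* of $i$ spells $u_i$ using the $t_\gamma$ and then $v_i$ using the $b_\gamma$, with one of these predicates per time point. With auxiliary propositions, LTL can state that time starts with a finite, non-empty sequence of blocks, after which none of these predicates holds.

Write $\Diamond$ for $\Diamond_P\Diamond_F$. At all time points, we require

$$t_\gamma\to\exists x.\big(T(x)\land\Diamond(B(x)\land b_\gamma)\big),$$
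$$\lnot\exists x,y.\Big(\Diamond\big(T(x)\land\Diamond^s_FT(y)\big)\land\Diamond\big(B(y)\land\Diamond_FB(x)\big)\Big),$$

and the same formulas with $T,t_\gamma$ and $B,b_\gamma$ exchanged.

Relate the time point $s$ to $s'$ if some element satisfies $T$ at $s$ and $B$ at $s'$. The negated $\Diamond$-CQs say that this relation is an order-preserving partial bijection. The implications say that it matches the $t_\gamma$-positions with the $b_\gamma$-positions. So a model yields a solution. Conversely, a solution yields a model with one element for each matched pair. ∎

### 6.2 Other Operators under Quantifiers

Consider a counter machine with transitions $\delta$ that starts with zero counters and a designated transition $\delta_0$. It is undecidable whether it has an infinite run with bounded counters. To see this, let it simulate a given machine, count the steps, and idle after halting.

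We encode configurations by elements. The value $v$ of counter $j$ is represented by a *mark* $M_j$ at time $o+v$, for a fixed offset $o\ge0$. Take rigid names $R$ and $K_\delta$, the CIs $\top\sqsubseteq\exists R$ and $\top\sqsubseteq\bigsqcup_\delta K_\delta$, and the ABox $\{K_{\delta_0}(a)\}$.

For each $j$, the query $\Phi_o$ states that $M_j(a)$ holds at time $o$, that $M_j$ is empty before $o$, and that $\Diamond_F\Box_F\lnot\exists x.M_j(x)$. It also forbids the following patterns at all time points:

- $K_\delta(x)\land R(x,y)\land K_{\delta'}(y)$, if $\delta'$ does not start in the state where $\delta$ ends;
- $K_\delta(x)\land M_j(x)\land(\Diamond^s_P)^{o+1}K_\delta(x)$, if $\delta$ tests counter $j$ for zero;
- if $\delta$ changes counter $j$ by $c\in\{-1,0,1\}$, both
$$K_\delta(x)\land R(x,y)\land M_j(x)\land\Diamond_F(\Diamond^s_F)^{1+c}M_j(y),$$
$$K_\delta(x)\land R(x,y)\land M_j(y)\land\Diamond_F(\Diamond^s_F)^{1-c}M_j(x).$$

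This is a guarded $\Diamond$-TCQ. The only requirement it leaves out is:

$(*)$ *For each $j$, every element satisfies $M_j$ at some time point.*

**Lemma 6.2.** *The query $\Phi_o$ holds in a model satisfying $(*)$ iff the machine has a bounded infinite run.*

*Proof.* Given a model, follow an infinite $R$-path from $a$. For each element, choose a transition and one mark per counter. For the first element, choose $\delta_0$ and the marks at time $o$. The first two patterns enforce the control flow and the zero tests. The last two force consecutive marks to differ by exactly $c$. All marks lie between $o$ and a common bound, so we obtain a bounded run.

Conversely, a bounded run yields a model with domain $\mathbb N$, where $R$ is the successor relation and each element has one mark per counter. ∎

**Theorem 6.3.** *Suppose that guarded $\Diamond$-CQs may additionally apply one of $\bigcirc_F,\bigcirc_P,\Box_F,\Box_P,\mathcal U,\mathcal S$ to formulas with a single free variable. Then entailment is undecidable for $\textit{DL-Lite}_{bool}$ with rigid names.*

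*Proof.* Let $o=0$. For each $M=M_j$, add $\top\sqsubseteq M\sqcup\bar M$ and $\top\sqsubseteq Z\sqcup\bar Z$ with fresh names. Then add the conjunct for the given operator.

| Operator | Conjunct |
|---|---|
| $\Box_F$ | $\lnot\exists x.\Box_F\bar M(x)$ |
| $\Box_P$ | $\Diamond_F\lnot\exists x.\Box_P\bar M(x)$ |
| $\mathcal U$ | $(\Diamond_F\lnot\exists x.\bar Z(x))\land\lnot\exists x.(\bar M(x)\,\mathcal U\,Z(x))$ |
| $\mathcal S$ | $(\lnot\exists x.\bar Z(x))\land\Diamond_F\lnot\exists x.(\bar M(x)\,\mathcal S\,(\bar M(x)\land Z(x)))$ |
| $\bigcirc_F$ | $(\lnot\exists x.\bar Z(x))\land(\Diamond_F\lnot\exists x.Z(x))\land\Box_F\lnot\exists x.(Z(x)\land\bar M(x)\land\bigcirc_F\bar Z(x))$ |
| $\bigcirc_P$ | $(\lnot\exists x.\bar Z(x))\land(\Diamond_F\lnot\exists x.Z(x))\land\Box_F\lnot\exists x.(\bar Z(x)\land\bigcirc_P(Z(x)\land\bar M(x)))$ |

An element without a mark always satisfies $\bar M$, which violates each of these conjuncts. In the last two rows, the violation occurs where the element first leaves $Z$. So each conjunct implies $(*)$.

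Conversely, extend the model from Lemma 6.2 by interpreting $\bar M$ and $\bar Z$ as complements. For $\mathcal U$, let $Z$ hold only at one time point after all marks. For $\mathcal S$, let it hold only at time 0. For $\bigcirc_F$ and $\bigcirc_P$, let it hold for each element up to and including its mark. ∎

### 6.3 Constraints on Histories

Let $L$ be a language over $2^{[1,r]}$. An *$L$-constraint* lists concept names $A_1,\dots,A_r$ and requires the trace of every element on these names to lie in $L$. The language is *stutter-invariant* if $uaav\in L$ is equivalent to $uav\in L$. It is a *safety* language if it contains every word all of whose finite prefixes can be extended to words in $L$.

**Theorem 6.4.** *Let $L$ be a stutter-invariant $\omega$-regular safety language. Entailment of guarded $\Diamond$-TCQs w.r.t. $\mathrm{FG}^\Box$ TKBs with $L$-constraints is decidable iff $L$ is closed under deleting a letter other than the first.*

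*Proof.* ($\Leftarrow$) Take a fresh concept name $I$ that holds for all elements at time 0 and for none afterwards. A TCQ can express this, using a complement name. Label the first letter of each word in $L$ with $I$. Let $L'$ consist of $\emptyset^\omega$ and all infinite subsequences of the labeled words. This language is $\omega$-regular and hereditary.

A trace whose first letter is labeled lies in $L'$ iff it arises from a word in $L$ by deleting letters other than the first. Each finite prefix of such a trace needs only finitely many deletions. By safety, the trace then lies in $L$, once the label is removed. So the constraint is equivalent to a history axiom with language $L'$. The procedure of Theorem 4.4 works for all specifications, and hence applies.

($\Rightarrow$) Let $ubv\in L$ and $uv\notin L$, where $u$ is non-empty and $b$ is a letter. By regularity, we can take $v$ to be ultimately periodic. Let $b^-$ be the last letter of $u$, and $b^+$ the first letter of $v$.

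We extend $\Phi_o$ for $o=|u|$. Each counter $j$ gets its own $L$-constraint and fresh names $M_j^-,M_j^+$. With complement names and auxiliary propositions, a TCQ can state that there is an $s\ge o$ such that

- the trace of every element spells $u$ before $o$, and spells $v$ after $s$;
- at each time in $[o,s]$, every element satisfies exactly one of $M_j^-,M_j,M_j^+$, and accordingly carries the letter $b^-$, $b$, or $b^+$.

We also forbid $M_j^+(x)\land\Diamond^s_FM_j^-(x)$ at all time points.

An element without a mark has a trace in $u\,(b^-)^*(b^+)^*\,v$. By stutter-invariance, this trace is not in $L$, so $(*)$ holds. Conversely, the model from Lemma 6.2 extends to one with traces in $u\,(b^-)^*\,b\,(b^+)^*\,v\subseteq L$. Undecidability follows from that lemma. ∎

## 7 Conclusions

Rigid roles do not force temporal operators out of the scope of quantifiers, even in expressive DLs and guarded logics. It suffices that the constraints on individual histories are hereditary. This covers persistent facts, eventual stability, recurrence, and queries that join facts about the same individuals across time.

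The data complexity is the same as that of atemporal query answering in $\mathcal{ALC}$. The cost lies in a compilation step that is independent of the data. By Theorem 4.5, no algorithm avoids a hyper-Ackermannian worst case, so it would be useful to find natural conditions that make this step elementary.

Two questions remain open. First, Theorem 6.3 uses diamonds together with the additional operator, and thus does not settle queries that have only boxes under their quantifiers. Second, we do not know whether the upper bounds extend to number restrictions.

## A Proofs for Section 2

*Proof of Lemma 2.5.* For each subformula $\varphi$ of $\mathcal O$, let $P_\varphi$ be an atom with a fresh predicate whose arguments are the free variables of $\varphi$. For each sentence $\varphi\in\mathcal O$, add the rule $\to P_\varphi$ with empty body. For each subformula, add the following.

| $\varphi$ | Rule or history axiom |
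|---|---|
| $\bot$ or $\alpha$ | $P_\varphi\to\varphi$ |
| $\psi\land\chi$ | $P_\varphi\to P_\psi\land P_\chi$ |
| $\psi\lor\chi$ | $P_\varphi\to P_\psi\lor P_\chi$ |
| $\exists y.\psi$ | $P_\varphi\to\exists y.P_\psi$ |
| $\forall\bar y.(\beta\to\psi)$ | $P_\varphi\land\beta\to P_\psi$ |
| $O\psi$ | "$P_\varphi\to OP_\psi$ holds at all time points" |

The frontiers are guarded by Definition 2.1. The last row defines an $\omega$-regular language that contains $\emptyset^\omega$, and we check that it is hereditary. For the strict boxes, it forbids certain subwords of length two. For $\Diamond_F\Box_F$ (respectively, $\Box_F\Diamond_F$), it says that if $P_\varphi$ occurs, then $P_\psi$ belongs to every (respectively, some) letter that occurs infinitely often. Thinnings preserve these properties.

By induction, $P_\varphi$ implies $\varphi$ in every model of these statements.

We turn to the query. Let $\Psi$ be obtained from $\Phi$ by replacing each $\Diamond$-CQ $q$ by a fresh nullary predicate $p_q$. Since the domain is constant, diamonds commute with existential quantifiers. So $q$ is equivalent to $\exists\bar y.\theta$, where $\theta$ is $q$ without its quantifiers. The demand $p_q\to\exists\bar y.\theta$ ensures that $p_q$ implies $q$.

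For the converse implication, consider each subformula $\Diamond\psi$ of $q$, where $\Diamond$ is any of the four diamonds. Let $\bar x$ be its free variables, and let $\alpha$ be an atom of $q$ that contains them. Take fresh atoms $G_\psi,Q_\psi,D_\psi$ with arguments $\bar x$. For a subformula $\chi$, let $\chi^\circ$ be the conjunction obtained by replacing each maximal subformula $\Diamond\psi$ by $D_\psi$ and dropping the quantifiers.

Add the rules
$$\alpha\to G_\psi,\qquad G_\psi\land\psi^\circ\to Q_\psi,\qquad q^\circ\to p_q.$$
Also add history axioms stating that $G_\psi$ is rigid and that $\Diamond Q_\psi\to D_\psi$ always holds. They forbid subwords of length at most two and allow $\emptyset^\omega$, so they are of the required form.

Assume that $q$ holds at $t$, and fix an assignment that satisfies $\theta$ at $t$. Under this assignment, every atom of $q$ holds at some time point. Hence all $G_\psi$ hold at all time points. By induction on subformulas, $\chi^\circ$ holds wherever the quantifier-free version of $\chi$ does. In particular, $q^\circ$ and thus $p_q$ hold at $t$.

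So every model of the specification and the ABoxes is a model of the TKB and satisfies $\Phi$ at $n$. Conversely, such a structure extends to a model of the specification. We interpret $P_\varphi,p_q,Q_\psi,D_\psi$ by $\varphi,q,\psi,\Diamond\psi$, respectively, and let $G_\psi$ hold for all tuples. ∎

## B Proofs for Section 3

Consider a tree in which each node $v$ has a finite set $U_v$, disjoint from $C$, and an interpretation $\mathcal J_v$ whose domain contains $U_v\cup C$. Assume the following.

- For each element, the nodes $v$ that have it in $U_v$ form a connected subtree.
- The elements of $\mathcal J_v$ outside of $U_v\cup C$ occur at no other node.
- For adjacent nodes $v,v'$, the set $U_v\cap U_{v'}$ has the same type in $\mathcal J_v$ and $\mathcal J_{v'}$.

**Lemma B.1.** *If a small CQ over $U_v$ holds in the union of all these interpretations, then it holds in $\mathcal J_v$.*

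*Proof.* Take a match, and assign each atom to a node whose interpretation contains its image. These nodes lie in a finite connected subtree that contains $v$. We use induction on its size. The case of one node is trivial.

Otherwise, let $v'\ne v$ be a leaf of the subtree, with neighbor $v''$, and let $Y:=U_{v'}\cap U_{v''}$. Take the atoms assigned to $v'$, and replace the variables that are mapped into $Y\cup C$ by their images.

By connectedness, every element that $\mathcal J_{v'}$ shares with another node of the subtree lies in $Y\cup C$. So we obtain a small CQ over $Y$, and its variables occur in no atom assigned to another node. It holds in $\mathcal J_{v'}$, and hence in $\mathcal J_{v''}$. Remapping its variables accordingly gives a match that does not use $v'$. ∎

*Proof of Lemma 3.2.* ($\Rightarrow$) In a model, each set $U$ of at most $k$ elements outside of $C$ has a history, and this history is admissible. A trigger of it comes from an actual match of a rule body. So some disjunct of the head holds under an extension $\pi'$ of the frontier map. The history of the range of $\pi'$, without $C$, serves the trigger.

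Hence all these histories are viable. The snapshots of the model then satisfy (C1) and (C2). The witnesses for the demands provide the histories required in (C3).

($\Leftarrow$) We build a tree. The root has the set $V$, and every other node has a set $U$ and a viable history $h$ over $U$.

- The root has a child $(U,h_U)$ for each $U\subseteq V$ with $|U|\le k$.
- For each demand $p\to\exists\bar y.\theta$ and each $t$ with $p\in g(t)$, the root has a child with the history from (C3), renamed to use fresh elements.
- For each of its triggers, a node $(U,h)$ has a child $(U',h')$ with a viable history that serves the trigger, renamed so that $U'\setminus U$ is fresh.

The domain consists of $C$ and all these sets. The interpretation $\mathcal I_t$ makes exactly those ground atoms true that occur in $h(t)$ for some node $(U,h)$.

*Claim.* For every node $(U,h)$, each small CQ over $U$ that holds in $\mathcal I_t$ belongs to $h(t)$.

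To see this, choose an interpretation realizing $\sigma_t$ for the root, and one realizing $h(t)$ for each other node. Rename their additional elements apart. The assumptions of Lemma B.1 hold, and the union of these interpretations contains all facts of $\mathcal I_t$. This proves the claim.

In particular, ground atoms over $U\cup C$ have the same traces in $(\mathcal I_t)_{t\ge0}$ as in $h$. So the ABoxes, $\Psi$, and the demands are satisfied, by (C2) and (C3).

Next, consider a history axiom and an assignment. If none of its atoms ever holds, the trace is $\emptyset^\omega$, which is allowed. Otherwise, one of them is a fact at some node $(U,h)$. This atom contains all variables of the axiom, so the assignment maps into $U\cup C$. The axiom holds because $h$ is admissible.

Finally, consider a match of a rule body in $\mathcal I_t$. The atom that contains the frontier is mapped to a fact at some node $(U,h)$. If the frontier is empty, we take any node other than the root. In both cases, the frontier is mapped into $U\cup C$. By the claim, this gives a trigger of $h$ at $t$. The child that serves this trigger satisfies the head of the rule. ∎

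## References

1. P. A. Abdulla, B. Jonsson. Verifying programs with unreliable channels. *Inf. Comput.* 127(2), 1996.
2. A. Artale, R. Kontchakov, C. Lutz, F. Wolter, M. Zakharyaschev. Temporalising tractable description logics. *TIME*, 2007.
3. A. Artale, R. Kontchakov, V. Ryzhikov, M. Zakharyaschev. A cookbook for temporal conceptual data modelling with description logics. *ACM Trans. Comput. Log.* 15(3), 2014.
4. A. Artale, R. Kontchakov, F. Wolter, M. Zakharyaschev. Temporal description logic for ontology-based data access. *IJCAI*, 2013.
5. A. Artale, C. Lutz, D. Toman. A description logic of change. *IJCAI*, 2007.
6. F. Baader, S. Borgwardt, M. Lippmann. Temporal query entailment in the description logic SHQ. *J. Web Semant.* 33, 2015.
7. F. Baader, S. Borgwardt, M. Lippmann. Temporal conjunctive queries in expressive description logics with transitive roles. *Australasian Joint Conf. on AI*, 2015.
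8. F. Baader, S. Ghilardi, C. Lutz. LTL over description logic axioms. *ACM Trans. Comput. Log.* 13(3), 2012.
9. V. Bárány, B. ten Cate, L. Segoufin. Guarded negation. *J. ACM* 62(3), 2015.
10. S. Borgwardt, V. Thost. Temporal conjunctive query answering in the extended DL-Lite family. arXiv:2003.09508, 2020.
11. C. Bourgaux, A. Gnatenko, M. Thomazo. Analysing temporal reasoning in description logics using formal grammars. arXiv:2508.00575, 2025.
12. P. Chambart, Ph. Schnoebelen. The ordinal recursive complexity of lossy channel systems. *LICS*, 2008.
13. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications.* Elsevier, 2003.
14. D. Gabelaia, A. Kurucz, F. Wolter, M. Zakharyaschev. Non-primitive recursive decidability of products of modal logics with expanding domains. *Ann. Pure Appl. Log.* 142, 2006.
15. V. Gutiérrez-Basulto, J. C. Jung, R. Kontchakov. Temporalized EL ontologies for accessing temporal data: complexity of atomic queries. *IJCAI*, 2016.
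16. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.* (3) 2, 1952.
17. I. Hodkinson, F. Wolter, M. Zakharyaschev. Decidable fragments of first-order temporal logics. *Ann. Pure Appl. Log.* 106, 2000.
18. C. Lutz, F. Wolter, M. Zakharyaschev. Temporal description logics: a survey. *TIME*, 2008.
19. S. Schmitz. Complexity hierarchies beyond elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
20. S. Schmitz, Ph. Schnoebelen. Multiply-recursive upper bounds with Higman's lemma. *ICALP*, 2011. Full version: arXiv:1103.4399.
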